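\documentclass[aps,prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hp}{H_{\rm pin}}
\newtheorem{result}{Result}

\begin{document}

\title{Protected universal quantum computing with parafermions assisted by a quantum fluxon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braids and charge measurements of Majorana or $\mathbb Z_N$ parafermionic zero modes are protected, but they are Clifford operations. It was proposed that winding a half fluxon around a pair of modes supplies the missing gate. We show that the proposed sequence is itself a Clifford gate, and we give a scheme that reaches its goal for every $N\ge2$, Majoranas included. An ordinary fluxon tunnels around a ring, and its position switches the couplings that braid a fixed number of static zero modes. The tunneling turns the braid operator into a term of the Hamiltonian, and an adiabatic loop through this term gives a $\pi/8$, Toffoli or Fredkin gate. The gate is deterministic and needs neither measurement nor distillation. In an effective model whose couplings can be switched off, we prove that an error $\epsilon$ is reached with $O(\log\epsilon^{-1})$ ring cells, in polylogarithmic time, and with parameters set only to inverse polylogarithmic accuracy. An interferometric version tolerates any weak, slow quantum environment that leaves enough fringe contrast. The gate set is universal for all $N$ and generates $\sqrt{Z_N}$ exactly.
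\end{abstract}
\maketitle

\section{Introduction}

Circuits of Clifford gates and Pauli measurements are classically simulable~\cite{GK}, so a quantum computer needs at least one operation of another kind. In topological quantum computation~\cite{RMP}, one would like this operation to be as insensitive to control errors as a braid. For Majorana zero modes (MZMs) and their $\mathbb Z_N$ generalizations, the parafermions (PFs)~\cite{Clarke,Lindner,Cheng}, braids and charge measurements give only Clifford operations~\cite{Hutter}. The usual remedy is an unprotected gate followed by magic state distillation~\cite{BK}.

Several proposals aim to avoid distillation. Dua, Malomed, Cheng and Jiang~\cite{Dua} proposed to implement $\sqrt{Z_N}$ for $N>2$ through the Aharonov-Casher (AC) phase of a half fluxon. For MZMs, geometric decoupling cancels smooth systematic errors in a $\pi/8$ gate, but remains sensitive to controls that fluctuate during the gate~\cite{Karzig}. Protected $\pi/8$ gates are known in two-dimensional phases with Ising topological order, using changes of topology, genons or twisted interferometry~\cite{FNW,BS,Twisted}. Other routes pass through non-Abelian lattice codes~\cite{Sajith,Lo}. The closest work is that of Shi, Han, Raghu and Vishwanath~\cite{Shi}. They obtain protected magic states for $\mathbb Z_3$ PFs in a charge-$4e$ superconductor by interferometry with a probe vortex that itself carries a PF. The errors of the subsequent probabilistic gate injection have been bounded in terms of assumed error rates for its elementary steps~\cite{Wang}.

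In this work, we first show that a flux moved along a classical path cannot take PFs out of the Clifford group. This rules out the sequence of Ref.~\cite{Dua}. We then let the position of a \emph{quantum} fluxon control a braid, and obtain protected non-Clifford gates for every $N\geq2$. Unlike the protected schemes above, ours needs no non-Abelian bulk and no mobile non-Abelian probe. The number of zero modes does not grow with the accuracy, and six active MZMs suffice for the $\pi/8$ gate. The gate can be run as a deterministic unitary, and we derive its exponentially small error from the Hamiltonian.

We use several known ideas. Braids can be performed by tuning couplings~\cite{vanHeck,Lindner,Bonderson}, and a flux qubit can control such a coupling coherently~\cite{JKP}. Our fluxon plays the role of Feynman's clock~\cite{Feynman}. Measuring a Clifford operator produces magic states~\cite{Shor,Gottesman,Shi}. Our gate sequence is a form of gate teleportation~\cite{ZLC}, whose adiabatic version is due to Bacon and Flammia~\cite{BF}. The new ingredient is a protected Hamiltonian term equal to a braid, together with the proof of its protection.

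\section{Non-Clifford gates from loops of couplings}

In this section, we first describe braids as loops of couplings and apply this description to the half fluxon. We then identify the one extra coupling that a non-Clifford gate needs. We set $\hbar=1$.

\subsection{Qudits and loops of couplings}

Let $\omega=e^{2\pi i/N}$, $X\ket x=\ket{x+1}$ and $Z\ket x=\omega^x\ket x$, with $x\in\mathbb Z_N$. Pauli operators are products of these operators and phases. For PFs they are joint parities of zero modes. Clifford gates are the unitaries that map Pauli operators to Pauli operators. For a unitary with $A^N=1$, the projector on the eigenvalue $\omega^s$ is $\Pi_s(A)=N^{-1}\sum_j\omega^{-sj}A^j$.

Unitaries $A,B$ form a \emph{Weyl pair} if $A^N=B^N=1$ and $AB=\omega^{\pm1}BA$. The Hilbert space then has a tensor factor $\mathbb C^N$ on which they act as $Z^{\pm1}$ and $X$. On this factor their eigenprojectors have rank one, and their eigenvectors have overlaps of modulus $N^{-1/2}$. Hence $\sqrt N\,\Pi_{s'}(B)\Pi_s(A)$ maps one eigenspace unitarily onto the other, and
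\begin{equation}
\Pi_{s'}(B)\,O\,\Pi_s(A)\propto\Pi_{s'}(B)\,\Pi_s(A)
\label{rigid}
\end{equation}
for every $O$ in the algebra generated by $A$ and $B$. This is why braiding by couplings is protected. While only $A$ and $B$ are switched on, their strengths and timing affect only a scalar.

A \emph{loop} is a cyclic sequence $\Lambda_1,\dots,\Lambda_m,\Lambda_{m+1}=\Lambda_1$ whose consecutive members form Weyl pairs. We write
\begin{equation}
P_j=\Pi_0(\Lambda_j),\qquad M_j=N^{(j-1)/2}P_j\cdots P_2P_1 .
\label{transport}
\end{equation}
The \emph{holonomy} $M_{m+1}$ is a unitary on the range of $P_1$. Exchanges of zero modes are holonomies of loops of parities~\cite{Lindner,Bonderson}.

In Appendix~\ref{appClifford} we check two facts. Every loop of Pauli operators gives a Clifford gate. Conversely, every Clifford gate is, up to a phase, the holonomy of a Pauli loop with $\Lambda_1=Z_b$, where $b$ is a helper qudit. Only one- and two-qudit Pauli operators are needed. We assume that these can be coupled or measured, as in existing designs for Clifford gates~\cite{Hyart,Box}.

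\subsection{Aharonov-Casher effect of a classical flux}

Following Ref.~\cite{Dua}, let $\ket q$, $q\in\mathbb Z$, be the state of a pairing region with charge $2eq/N$. At superconducting phase $\Phi$ the qudit states are $\ket x_\Phi=\sum_ne^{in\Phi}\ket{x+Nn}$, with $0\le x<N$. Winding a flux $\alpha/2e$ around the region applies $W_\alpha=e^{i\alpha\hat q/N}$, so that
\begin{equation}
W_\alpha\ket x_\Phi=e^{i\alpha x/N}\ket x_{\Phi+\alpha}.
\end{equation}
A half fluxon has $\alpha=\pi$, and the prefactors form $U_{\rm HF}=\sqrt{Z_N}={\rm diag}(e^{i\pi x/N})$. The proposal is to wind, perform a braid $U_B$, and unwind. The claimed result is $U_{\rm HF}^\dagger U_BU_{\rm HF}$.

However, the matrix of the braid depends on $\Phi$. Its couplings are monomials in $Z=\omega^{\hat q}$, the tunneling operator $\Sigma\ket q=\ket{q+1}$, and the corresponding operators of the other regions. Since $\Sigma\ket{N-1}_\Phi=e^{-i\Phi}\ket0_\Phi$, the Pauli shift at phase $\Phi$ is $X_\Phi=e^{i\Phi/N}\Sigma$. From $W_\alpha^\dagger\Sigma W_\alpha=e^{-i\alpha/N}\Sigma$ we get
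\begin{equation}
W_\alpha^\dagger X_{\Phi+\alpha}W_\alpha=X_\Phi,\qquad W_\alpha^\dagger ZW_\alpha=Z .
\end{equation}
A winding therefore maps the Pauli group at $\Phi$ onto the Pauli group at $\Phi+\alpha$. A braid preserves the Pauli group at the phase where it is performed. This group depends only on $\Phi$ modulo $2\pi$, which proves the following.

\begin{result}
In the low-energy description of Ref.~\cite{Dua}, every sequence of braids and windings of arbitrary fluxes that restores the superconducting phases is a Clifford gate.
\end{result}

Explicitly, start from $\Phi=0$. In the basis $\ket x_\pi$ the operator $X_\pi$ has the matrix $U_{\rm HF}XU_{\rm HF}^\dagger$. This is the matrix identified as non-Pauli in Ref.~\cite{Dua}, but it is simply the tunneling operator of the shifted manifold. The braid built from $X_\pi$ has the matrix $U_{\rm HF}U_BU_{\rm HF}^\dagger$, and the whole sequence returns $U_B$.

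\subsection{Loop for a non-Clifford gate}

Consider a gate controlled by data qudit 1,
\begin{equation}
G=\sum_x\ket x\bra x_1\otimes G_x,\qquad G_0=1,
\end{equation}
where the $G_x$ are commuting unitaries on the other data qudits, possibly scalars. We call $G$ \emph{admissible} if $GX_1G^\dagger$ is Clifford. The $\pi/8$ gate ${\rm diag}(1,e^{i\pi/4})$ and its qudit versions~\cite{HV} are admissible. So is the gate with $G_x=U^x$, for any Clifford gate $U$ with $U^N=1$, because then $GX_1G^\dagger=X_1\otimes U$. Taking $U={\rm SUM}$ gives the Toffoli gate. Taking a cyclic permutation of $N$ qudits gives the qudit Fredkin gate
\begin{equation}
\ket x\ket{y_0,y_1,\dots,y_{N-1}}\mapsto\ket x\ket{y_x,y_{x+1},\dots,y_{x-1}} .
\label{fredkin}
\end{equation}

Add an ancilla $a$ in the state $\ket0$, and let $G^{(a)}$ be the gate $G$ with $a$ as its control. The operators
\begin{equation}
h_1=Z_a,\qquad h_2=G^{(a)}X_aG^{(a)\dagger},\qquad h_3=Z_aZ_1^\dagger,\qquad h_4=X_a,\qquad h_5=h_1
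\label{outer}
\end{equation}
form a loop, since $h_1$ and $h_3$ commute with $G^{(a)}$.

Apply $\Pi_{s_2}(h_2),\dots,\Pi_{s_5}(h_5)$ in turn to $\ket0_a\ket x_1\ket\psi$. The first projector gives $N^{-1}\sum_j\omega^{-s_2j}\ket j_a\ket x_1G_j\ket\psi$. The second selects $j=x+s_3$. The last two replace $\ket j_a$ by $N^{-1}\omega^{s_4(j-s_5)}\ket{s_5}_a$. Up to a constant, the data undergo
\begin{equation}
G_{\mathbf s}=Z_1^{s_4-s_2}X_1^{-s_3}\,G\,X_1^{s_3}.
\label{Gs}
\end{equation}
For $\mathbf s=0$ this is $G$. Otherwise it is $G$ followed by the known Clifford gate $Z_1^{s_4-s_2}X_1^{-s_3}(GX_1G^\dagger)^{s_3}$.

The only non-Pauli coupling in Eq.~\eqref{outer} is $h_2$. Assembling it as a sum of parities would require fine tuning. But $h_2$ is a Clifford unitary, so it is itself the holonomy of a Pauli loop. We now use a fluxon to turn that holonomy into a coupling.

\section{Parafermionic set-up with a fluxon ring}

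In this section, we define the model and show that, up to an exponentially small error, the motion of the fluxon affects the qudits only through $h_2$.

\subsection{Hamiltonian of the ring}

Fix a Pauli loop $\Lambda_1=Z_b,\dots,\Lambda_m$ with holonomy $e^{i\theta}h_2$. The range of $P_1$, denoted $\cC$, is the Hilbert space of the data and of $a$.

One fluxon hops between the cells $z=0,\dots,L-1$ of an annular Josephson array. The ring encloses none of the zero modes, and the fluxon carries none. Its flux only switches couplings on and off. For example, the parity splitting of a superconducting island scales as $\exp(-\sqrt{8E_J/E_C})$, and $E_J$ depends on the flux through a split junction~\cite{vanHeck,Burrello}.

Divide the ring into $m$ arcs, each of at least $2(k+1)$ cells. Along arc $j$ the coupling $\Lambda_j$ is exchanged for $\Lambda_{j+1}$. The link entering arc $j$ is called \emph{seam} $j$. The $k+1$ cells on each side of it form \emph{plateau} $j$, where only $\Lambda_j$ is on. The fluxon rests in cell $0$, the first cell of arc 1, which we call the \emph{dock}. Seam 1, from cell $L-1$ to the dock, can be switched off, and we call it the \emph{shutter}.

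We include an environment, which contains any meters, and work in its interaction picture. The Hamiltonian is
\begin{equation}
H(t)=\Hp+V(t),\qquad \Hp=\sum_z\ket z\bra z\otimes E_z,\qquad V(t)=\sum_{z,z'}\ket z\bra{z'}\otimes V_{zz'}(t),
\label{H}
\end{equation}
where $z$ and $z'$ are equal or adjacent. The operators $E_z$ pin the parities, and $V$ contains the hopping, controls, disorder and noise. We make three assumptions.

(i) \emph{Selection rule.} Within arc $j$, the operators $E_z$ and $V_{zz'}$ act on the zero modes only through the algebra of $\Lambda_j$ and $\Lambda_{j+1}$. Within plateau $j$ they act only through $\Lambda_j$. The one exception is $V_{00}$, which may also contain the switchable Pauli couplings $h_1,h_3,h_4$. The coefficients in $V$ are arbitrary operators of the environment.

(ii) \emph{Gap.} Each $E_z\ge0$ has no eigenvalue in $(0,\Delta)$. On plateau $j$ its kernel is the range of $P_j$.

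(iii) \emph{Weak and slow perturbations.} There are constants $v,\tau$ such that at all times
\begin{equation}
\sum_{j=0}^k\frac{\tau^j}{j!}\|\partial_t^jV\|\le v,\qquad r\equiv\frac{3v+k/\tau}{\Delta}\le\frac12 .
\label{slow}
\end{equation}

Assumption (i) says that a coupling which is off is really off. Ordinary braiding by couplings rests on the same assumption. No coefficient is required to take a particular value.

\subsection{Tunneling of the fluxon as a braid}

Let $\cR$ project on the states in which the fluxon is next to some seam $j$ while $\Lambda_j\neq1$. We define the truncated Hamiltonian $H_0=(1-\cR)H(1-\cR)$.

\begin{result}\label{ring}
Assume (i)--(iii).
(a) The range of $1-\cR$ has a time-independent factorization $\cC\otimes\mathcal G$, which is the natural one at the dock, with the following property. The shutter term of $H_0$ acts on $\cC$ as $h_2^{\pm1}$, the dock couplings act as themselves, and all other terms act trivially on $\cC$.
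(b) If initially the fluxon is in the dock and $Z_b=1$, the states evolved for a time $T$ with $H$ and with $H_0$ differ in norm by at most
\begin{equation}
\epsilon_k=\tfrac12(1+vT)^2\,r^k .
\label{epsk}
\end{equation}
\end{result}

To prove (a), we identify the space of the zero modes on arc $j$ with $\mathbb C^N\otimes\cC$ through the unitary
\begin{equation}
\ket n\otimes\psi\mapsto\Lambda_{j+1}^nM_j\psi .
\end{equation}
In this frame $\Lambda_j=Z^{\pm1}\otimes1$ and $\Lambda_{j+1}=X\otimes1$. Thus the truncation and all terms inside the arc, apart from the dock couplings, are trivial on $\cC$. At the dock only $n=0$ survives, and $M_1$ is the identity on $\cC$.

In the last cell of arc $j$ only the vector $\ket+=N^{-1/2}\sum_n\ket n$ survives. The image of $\ket+\otimes\psi$ is $\sqrt NP_{j+1}M_j\psi=M_{j+1}\psi$. By (i), a truncated hop across the next seam leaves this state of the zero modes unchanged. For $j<m$ the state is $\ket0\otimes\psi$ in the frame of arc $j+1$, so the hop is trivial on $\cC$. For $j=m$ it is $\ket0\otimes e^{i\theta}h_2\psi$ in the frame of arc 1. This proves (a), with $\mathcal G$ containing the fluxon, the truncated factor $\mathbb C^N$ and the environment.

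Part (b) is proved in Appendix~\ref{appRing}. The physical reason is that a wrong parity cannot be created inside a plateau. To reach a seam with a wrong parity, the fluxon must tunnel through $k$ cells under a barrier of height $\Delta$.

\section{Implementation of the non-Clifford gate}

In this section, we bound the error of a general four-stage sequence and give two ways of running it. We then discuss the Majorana case and universality.

\subsection{Gate sequence and error bound}

We say that $h_2$ is on when the shutter term is nonzero. Choose times $0=t_1<\dots<t_5=T$, and require that between $t_i$ and $t_{i+1}$ at most $h_i$ and $h_{i+1}$ be on. Initially the fluxon is in the dock, $a$ and $b$ are in $\ket0$, and the data are uncorrelated with the environment.

For $i=2,\dots,5$, a register holds a label $s_i$ and is left unchanged after $t_i$. The label may be preset or written by a meter. Let $\Theta_i$ project on the event $h_i=\omega^{s_i}$, where $h_i$ acts on the factor $\cC$. For $i=5$ we also require the fluxon to be back in the dock. Let $p_i$ be the probability that this event fails at time $t_i$ in the evolution under $H_0$.

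\begin{result}\label{gate}
Let $N\ge2$, let $G$ be admissible, and assume (i)--(iii). For any data state $\psi$, possibly entangled with a reference, the final state lies within a distance
\begin{equation}
\epsilon_k+\sum_{i=2}^5\sqrt{p_i}
\label{main}
\end{equation}
of a vector $\sum_{\mathbf s}G_{\mathbf s}\psi\otimes e_{\mathbf s}$. The vectors $e_{\mathbf s}$ do not depend on $\psi$. In $e_{\mathbf s}$ the registers read $\mathbf s$, the fluxon is in the dock, and the ancillas are in $\ket{s_5}_a\ket0_b$.
\end{result}

Indeed, replacing $H$ by $H_0$ costs $\epsilon_k$. Let $\mathcal U_i$ be the evolution under $H_0$ from $t_i$ to $t_{i+1}$. Inserting $\Theta_5,\Theta_4,\Theta_3,\Theta_2$, in that order, changes the final state by at most $\sqrt{p_i}$ each time. The evolution becomes $\Theta_5\mathcal U_4\Theta_4\mathcal U_3\Theta_3\mathcal U_2\Theta_2\mathcal U_1$. By Result~\ref{ring}(a), $\mathcal U_i$ acts on $\cC$ through the algebra of the Weyl pair $h_i,h_{i+1}$. Equation~\eqref{rigid} then gives
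\begin{equation}
\Pi_{s'}(h_{i+1})\,\mathcal U_i\,\Pi_s(h_i)=\Pi_{s'}(h_{i+1})\Pi_s(h_i)\otimes B^{(i)}_{s's}
\end{equation}
for some operators $B^{(i)}_{s's}$ on $\mathcal G$. Using this four times, together with Eq.~\eqref{Gs}, proves the result.

Thus, apart from $\epsilon_k$, noise cannot shift the angle of the gate or add a dynamical phase to it. It can only make one of four discrete checks fail. It remains to make the $p_i$ small.

\subsection{Adiabatic implementation}

Preset all labels to zero. Starting with $h_1$ on and the shutter off, let the fluxon spread uniformly over the cut ring. Let $w_2$ be the shutter amplitude and $w_1,w_3,w_4$ the strengths of the dock couplings. To first order, the low-energy Hamiltonian is
\begin{equation}
H_{\rm eff}=-\frac1L\sum_{i=1}^4w_i(t)\,(h_i+h_i^\dagger).
\end{equation}
The $h_2$ term is an AC splitting in which the braid takes the place of the enclosed charge. Here an offset charge inside the ring has been set to cancel $\theta$. We transfer the weight slowly along $w_1\to w_2\to w_3\to w_4\to w_1$ and then bring the fluxon back to the dock. Appendix~\ref{appGap} gives the schedule and proves the following.

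\begin{result}\label{adiabatic}
Fix $N\ge2$, an admissible gate $G$ and a constant $\kappa_0$. For all large $k$ there is a schedule on $L=2m(k+1)$ cells, with duration $T={\rm poly}(k)/\Delta$ and gap $g=\Delta/{\rm poly}(k)$, that implements $G$ without measurements and with error at most ${\rm poly}(k)\,2^{-k}$. The same bound holds in the presence of any unknown Hamiltonian error $\delta V(t)$ on the fluxon and zero modes that obeys (i), switches on nothing that is meant to be off, and satisfies
\begin{equation}
\|\partial_t^j\,\delta V\|\le\tfrac14\,g\,(\kappa_0/T)^j(j!)^2\qquad\text{for all }j\ge0 .
\label{tolerance}
\end{equation}
\end{result}

An error $\epsilon$ therefore requires $k=O(\log\epsilon^{-1})$. The hopping amplitudes, energies and AC phase need only be accurate to $1/{\rm polylog}(\epsilon^{-1})$, whereas a timed phase gate needs accuracy $\epsilon$. The errors may drift during the gate and need not repeat from one gate to the next.

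\subsection{Interferometric implementation}

An environment may cause transitions across the small gap $g$. In that case we measure $h_2,\dots,h_5$ in turn and undo the Clifford byproduct in Eq.~\eqref{Gs}. No outcome is discarded. The last three measurements are ordinary parity measurements, so we only discuss $h_2$.

In one shot, a pulse splits the fluxon equally between cells $0$ and $1$. Further pulses carry the second part to cell $L-1$, and a pulse of phase $\phi$ on the shutter recombines the two parts. In the limit $v\ll\Delta$, and in the sector $h_2=\omega^s$, the fluxon is then found in the dock with probability
\begin{equation}
\cos^2\!\Big(\frac{\theta-\phi}2+\frac{\pi s}N\Big),
\end{equation}
where propagation phases are absorbed in $\theta$. Locating the fluxon and returning it to the dock act only on its position, so they obey (i). Since $h_2$ commutes with $H_0$ throughout, the shots can be repeated on the same state.

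A round consists of $N$ shots with $\phi=\theta+2\pi s'/N$, $s'\in\mathbb Z_N$. After $n$ rounds we record the $s'$ with the most detections. We say that the contrast is at least $c$ if, in each sector $s$ and given any earlier rounds, the detection probability for $s'=s$ exceeds each of the others by at least $c$. Ideal pulses have $c=\sin^2(\pi/N)$. A perturbation with $\int\|\delta V\|dt\le\eta$ per shot lowers $c$ by at most $2\eta$, so a constant error per shot is allowed.

In each round, the difference between the correct count and a given wrong count lies in $[-1,1]$ and has conditional mean at least $c$. The Azuma-Hoeffding inequality gives
\begin{equation}
p_2\le(N-1)\,e^{-nc^2/2}.
\end{equation}
The contrast may even decay with the size of the ring. Suppose that $c=e^{-L/\ell}$, with $L=2m(k+1)$, and that a round lasts ${\rm poly}(k)/\Delta$. Then $n=\lceil2k/c^2\rceil$ gives $p_2\le Ne^{-k}$ and $\epsilon_k\le{\rm poly}(k)\,(re^{8m/\ell})^k$. Both are exponentially small once $\ell>8m/\ln(1/r)$, a condition that does not involve the target error.

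\subsection{The $\pi/8$ gate with six Majorana modes}

For $N=2$, couplings between pairs of modes suffice. Take MZMs $\gamma_0,\gamma_x,\gamma_y,\gamma_z$ and a helper pair $\gamma_c,\gamma_d$. Let the ring have five arcs, with
\begin{equation}
(\Lambda_1,\dots,\Lambda_5)=(i\gamma_c\gamma_d,\ i\gamma_c\gamma_x,\ i\gamma_c\gamma_y,\ -i\gamma_c\gamma_d,\ i\gamma_c\gamma_0).
\end{equation}
Since $P_4=1-P_1$, we have $P_4P_3P_2P_1=\frac14(\Lambda_2+\Lambda_3)P_1$ and $P_1P_5P_4=\frac12\Lambda_5P_4$. The holonomy is therefore $\gamma_0(\gamma_x+\gamma_y)/\sqrt2$. The equality of the two coefficients is the fine-tuning condition in the geometric gate of Ref.~\cite{Karzig}. Here the braid enforces it.

In place of Eq.~\eqref{outer} we use
\begin{equation}
h_1=i\gamma_0\gamma_z,\qquad h_2=\frac{i\gamma_0(\gamma_x+\gamma_y)}{\sqrt2},\qquad h_3=-i\gamma_x\gamma_y,\qquad h_4=i\gamma_0\gamma_x .
\end{equation}
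The logical qubit is the parity $\chi=h_1h_3$, compensated by spectator modes. With $\sigma_{x,y}=i\gamma_0\gamma_{x,y}$, the loop reads $\chi\sigma_z$, $(\sigma_x+\sigma_y)/\sqrt2$, $\sigma_z$, $\sigma_x$. Let $\ket h=(\ket{\uparrow}+e^{i\pi/4}\ket{\downarrow})/\sqrt2$, and let $\ket\chi$ be the state with $\sigma_z=\chi$. The holonomy is
\begin{equation}
4\langle\chi|+\rangle\langle+|{\uparrow}\rangle\langle{\uparrow}|h\rangle\langle h|\chi\rangle=
\begin{cases}1,&\chi=+1,\\ e^{-i\pi/4},&\chi=-1.\end{cases}
\end{equation}
This is the inverse $\pi/8$ gate, and the reversed loop gives the $\pi/8$ gate. Our error bounds apply unchanged. They use only that the $h_i$ form a loop and act on a single $N$-level system for each basis state of the data.

\subsection{Universality}

One non-Clifford gate is known to suffice for prime $N$, but composite dimensions need more care~\cite{Borda}. In Appendix~\ref{appUniv} we show that the Fredkin gate covers all cases.

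\begin{result}\label{univ}
For every $N\ge2$, Clifford gates and the gate~\eqref{fredkin}, with ancillas that start and end in $\ket0$, implement $\sqrt{Z_N}$ exactly. On $n$ qudits with $N^n>4$ they generate a dense set of unitaries, up to a phase.
\end{result}

\section{Discussion}

Our results are theorems about the effective model~\eqref{H}, and we now state their limits. First, we have treated the selection rule (i) as exact. Residual couplings, overlaps of distant modes and long hops, of total norm $\epsilon_0$, add at most $\epsilon_0T$ to Eq.~\eqref{main}. They must be suppressed by the design, as for ordinary braiding. We have not included quasiparticle poisoning.

Second, assumption (iii) allows noise that is coherent, correlated and non-Markovian, but the noise must be bounded and slow compared with $\Delta$. If it has norm at most $v_0$ and frequencies below $\Omega$, Bernstein's inequality gives Eq.~\eqref{slow} with $\tau=1/\Omega$ and $v=ev_0$. One can then raise $k$ up to a fixed fraction of $\Delta/\Omega$, where $r^k$ is exponentially small in $\Delta/\Omega$. Noise at frequencies of order $\Delta$ is not covered.

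Third, the fluxon must keep some coherence around the ring. Result~\ref{adiabatic} concerns Hamiltonian errors. In the interferometric version, the contrast and the reliability of parity readout and docking are inputs. We have not derived these from a microscopic circuit. The powers of $k$ in Appendix~\ref{appGap} are large and not optimized, so we claim no practical advantage over distillation at present device parameters.

Finally, there is no conflict with the restrictions on locality-preserving gates in topological phases~\cite{Beverland}. Our evolution lasts for a time that grows with $k$, and it passes through superpositions of different stages of a braid. Such superpositions are what a classically moved flux lacks.

\section{Conclusions}

A fractional flux on a classical path only changes the frame in which the parafermion operators are written. A fluxon that tunnels around a ring while driving a braid does more, because it makes the braid available as a coupling. This yields protected, deterministic $\pi/8$, Toffoli and Fredkin gates, and hence universality without distillation, for static zero modes of every order $N\ge2$. The gate $\sqrt{Z_N}$ sought in Ref.~\cite{Dua} follows exactly, with no spin-triplet superconductor. A circuit design for the six-mode Majorana example is a natural next step.

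\appendix

\section{Loops for Clifford gates}\label{appClifford}

Consider a Pauli loop, and let $O$ be a Pauli operator that commutes with $\Lambda_j$. Because $\Lambda_j,\Lambda_{j+1}$ form a Weyl pair, some $O'=O\Lambda_j^n$ also commutes with $\Lambda_{j+1}$. Then $P_{j+1}P_jO=O'P_{j+1}P_j$. Iterating around the loop shows that the holonomy maps logical Pauli operators to logical Pauli operators. The argument holds whichever eigenvalues the couplings select, since these only change phases.

For the converse, define the Fourier gate $F_{xy}=\omega^{xy}/\sqrt N$ and the phase gate $S={\rm diag}(S_x)$, with $S_x=e^{i\pi x(x+N)/N}$. Use the loop~\eqref{outer} with $b$ in place of $a$. For $G=Z$, $S$ and controlled-$Z$, the second member of the loop is proportional to $X_b$, $X_bZ_b$ and $X_bZ_2$, respectively. These are therefore Pauli loops. Replacing $Z_1$ by $FZ_1F^\dagger$ gives a Pauli loop for $\tilde S=FSF^\dagger$.

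From $S_{x+y}=S_xS_y\omega^{xy}$ and $S_{-x}=S_x$ we get $\tilde S_{xy}\propto S_{x-y}^*$, and hence $S\tilde SS\propto F$. The gates $F$, $S$, $Z$ and controlled-$Z$ generate the Clifford group in every dimension, up to phases~\cite{Farinholt}. All these loops start at $Z_b$, so concatenating them multiplies their holonomies.

\section{Error bound for the ring}\label{appRing}

We prove Result~\ref{ring}(b) by constructing an almost invariant subspace, in the spirit of the superadiabatic expansion~\cite{Nenciu}. Let $\cP$ project on the kernel of $\Hp$, and let $\cQ=1-\cP$. On the range of $\cQ$, the inverse $\Hp^{-1}$ is diagonal in $z$ and has norm at most $1/\Delta$. For operators $Y=\cQ Y\cP$, define
\begin{equation}
\mathcal F(Y)=i\dot Y-(\cQ-Y)V(\cP+Y),\qquad Y_0=0,\qquad Y_{n+1}=\Hp^{-1}\mathcal F(Y_n).
\label{iter}
\end{equation}

\subsection{Support of the iteration}

Give depth $0$ to cells outside the plateaus. Inside a plateau, let the depth rise from $1$ at the two ends to $k+1$ next to the seam. Adjacent cells differ in depth by at most one.

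If $z$ and $z'$ both lie in plateau $j$, then $V_{zz'}$ commutes with $P_j$. This includes the dock couplings, which do not act on $b$. Hence $\cQ V\cP$ connects only cells of depth at most $1$. Each step of Eq.~\eqref{iter} extends the support by at most one cell on either side. By induction, $Y_n$ connects only cells of depth at most $n$.

The cells next to the seams, including the dock, have depth $k+1$. So $J=\cP+Y_k$ satisfies
\begin{equation}
\cR J(t)=0,\qquad J(0)\Psi(0)=\Psi(0),
\label{support}
\end{equation}
where $\Psi(0)$ is the initial state.

\subsection{Size of the remainder}

At a fixed time let $\|A\|_n=\sum_{j\le n}\tau^j\|\partial_t^jA\|/j!$. These norms increase with $n$ and are submultiplicative by the Leibniz rule. They obey $\|\dot A\|_{n-1}\le(n/\tau)\|A\|_n$, and assumption (iii) reads $\|V\|_k\le v$. With $D=Y-Y'$,
\begin{equation}
\mathcal F(Y)-\mathcal F(Y')=i\dot D+DV(\cP+Y)-(\cQ-Y')VD .
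\end{equation}
If $1\le n\le k$ and $\|Y\|_n,\|Y'\|_n\le\frac12$, it follows that
\begin{equation}
\|\mathcal F(Y)-\mathcal F(Y')\|_{n-1}\le(k/\tau+3v)\|D\|_n=r\Delta\|D\|_n .
\label{contract}
\end{equation}
We have $\|Y_1\|_k\le v/\Delta$. Induction then gives $\|Y_n-Y_{n-1}\|_{k+1-n}\le(v/\Delta)r^{n-1}$ for $n\le k$. The condition needed for Eq.~\eqref{contract} holds at each step, because these bounds sum to at most $2v/\Delta\le\frac13$.

Direct substitution gives
\begin{equation}
HJ-i\dot J=JA+\rho,\qquad A=\cP VJ,\qquad\rho=\Hp Y_k-\mathcal F(Y_k)=\mathcal F(Y_{k-1})-\mathcal F(Y_k).
\label{resid}
\end{equation}
One more use of Eq.~\eqref{contract} shows that $\|\rho\|\le vr^k$.

\subsection{Comparison of the two evolutions}

Let $\Psi(t)$ evolve under $H$, and let $\delta(t)$ be its distance from the range of $J(t)$. Write the closest point as $J\varphi$, with $\varphi=\cP\varphi$. Then $\|\varphi\|\le\|J\varphi\|\le1$. By Eq.~\eqref{resid},
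\begin{equation}
(1-iH\,dt)J(t)\varphi=J(t+dt)(1-iA\,dt)\varphi-i\rho\varphi\,dt+o(dt).
\end{equation}
The evolution preserves distances, so $\delta(t+dt)\le\delta(t)+vr^k\,dt+o(dt)$. Together with Eq.~\eqref{support}, this gives $\|\cR\Psi(t)\|\le\delta(t)\le vt\,r^k$.

Since $\Hp$ commutes with $\cR$, the vector $\Psi'=(1-\cR)\Psi$ obeys $i\dot\Psi'=H_0\Psi'+(1-\cR)V\cR\Psi$. It therefore differs from the state evolved with $H_0$ by at most $\int_0^Tv\,\delta(t)\,dt\le\frac12v^2T^2r^k$. Adding $\|\cR\Psi(T)\|\le vTr^k$ proves Eq.~\eqref{epsk}.

\section{Gap and adiabatic schedule}\label{appGap}

In this appendix we prove Result~\ref{adiabatic}. Constants may depend on $N$, $m$ and $\kappa_0$.

\subsection{Schedule}

Take arcs of exactly $2(k+1)$ cells, and $E_z=\Delta(1-P_j)$ on plateau $j$. Let
\begin{align}
V={}&uw\Big[\sum_zd_z\ket z\bra z-\sum_{z=0}^{L-2}\mu_z\big(\ket{z+1}\bra z+{\rm h.c.}\big)\Big]+(1-u)\,w\,\big(1-\ket0\bra0\big)\nonumber\\
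&-w_2\big(e^{-i\theta}\ket0\bra{L-1}+{\rm h.c.}\big)-\ket0\bra0\otimes\sum_{i=1,3,4}w_i\,(h_i+h_i^\dagger).
\label{schedule}
\end{align}
Here $d_0=d_{L-1}=1$, and $d_z=2$ otherwise. The factor $\mu_z$ is $\sqrt N$ on the middle link of each arc and $1$ elsewhere.

First raise $u$ from $0$ to $1$ with $w_1=w'$. Then make the four transfers, keeping $w_i+w_{i+1}=w'$. Finally lower $u$ to $0$. We include pauses at the start, at the end, and around $t_2,t_3,t_4$, during which only one $h_i$ is on. All ramps are fixed functions of $t/T$ of Gevrey class 2, which means that their $j$th derivatives are bounded by $C^{j+1}(j!)^2$.

The operators $Z_1$ and $G_x$ commute with each other and with all $h_i$. We may therefore fix a joint eigenvector of these operators, which reduces $\cC$ to the $N$ states of the ancilla $a$. For general data, $p_i$ is an average over such blocks.

\subsection{Lower bound on the gap}

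We use the following estimate twice. Suppose that $A\ge0$ has a $d$-dimensional kernel with projector $\Pi$, followed by a gap of at least $g_0$, and that $\|B\|\le g_0/4$. Then the lowest $d$ eigenvalues of $A+B$ lie below those of $\Pi B\Pi$ by amounts between $0$ and $2\|B\|^2/g_0$. This follows from the min-max principle, because the off-diagonal part of $B$ is bounded below by $-(2\|B\|^2/g_0)\Pi-(g_0/2)(1-\Pi)$.

Identify the range of $\cP$ with $\mathbb C^L\otimes\cC$ by using $M_j$ on plateau $j$, and $M_{m+1}$ on the last $k+1$ cells. Since $\sqrt NP_{j+1}M_j=M_{j+1}$, the first line of Eq.~\eqref{schedule} reduces to the quadratic form
\begin{equation}
uw\sum_{z=0}^{L-2}|f_{z+1}-f_z|^2+(1-u)\,w\,(1-|f_0|^2)
\end{equation}
on normalized fluxon wave functions $f$.

The uniform function has energy $(1-u)w(1-1/L)$. The ground state has at most this energy, and hence has $|f_0|^2\ge1/L$. At $u=1$ it is the uniform function itself. If instead $f_0=0$, the Cauchy-Schwarz inequality gives $\sum_z|f_{z+1}-f_z|^2\ge2/L^2$. By the min-max principle, the second level is thus at least $2uw/L^2+(1-u)w$. The fluxon gap is at least $2w/L^2$ for all $u$.

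The second line of Eq.~\eqref{schedule} has norm at most $2w'$. Its restriction to the fluxon ground state is $-|f_0|^2\sum_iw_i(h_i+h_i^\dagger)$, because $w_2\ne0$ only when $u=1$. This restriction is unitarily equivalent to
\begin{equation}
-|f_0|^2w'\,\big[(1-\lambda)(Z+Z^\dagger)+\lambda(X+X^\dagger)\big],\qquad0\le\lambda\le1 .
\end{equation}
The top eigenvalue of the bracket is simple, by the Perron-Frobenius theorem for $\lambda>0$ and by inspection for $\lambda=0$. By continuity, its gap has a minimum $\beta\in(0,4]$ that depends only on $N$.

Choose $w'=\beta w/8L^3$. The estimate above shows that $\cP V\cP$ has a gap of at least
\begin{equation}
\frac{\beta w'}L-\frac{4w'^2L^2}w=\frac{\beta^2w}{16L^4}.
\end{equation}
Next apply the estimate to $H_0$, with $A=\Hp$ and $\|B\|\le\|V\|\le5\sqrt N\,w$. For $w=\beta^2\Delta/(1600NL^4)$, the gap of $H_0$ is at least $g=\beta^2w/32L^4$.

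During the pause at $t_i$, the operator $h_i$ is conserved. The same estimates, applied to each of its sectors, show that the ground state has $h_i=1$. At $u=0$ the ground state has the fluxon in the dock. An error obeying Eq.~\eqref{tolerance} leaves a gap of at least $g/2$.

\subsection{Adiabatic error}

We use Theorem 1 in the Supplemental Material of Ref.~\cite{GMC}, with Gevrey index 2. Let $\mathcal H(\lambda)$, $0\le\lambda\le1$, be a finite-dimensional Hamiltonian with a simple ground state of energy zero and a gap of at least $g_*$. Suppose that all its derivatives vanish at both ends, and that $\|\partial_\lambda^j\mathcal H\|\le K\kappa^j(j!)^2/(j+1)^2$ for $j\ge1$. Then a sweep of duration $T$ carries the initial ground state to the final one, up to a phase and an error of at most
\begin{equation}
C_1\frac{\kappa K}{g_*}\exp\Big[-\Big(\frac{C_2Tg_*^3}{\kappa^2K^2}\Big)^{1/2}\Big],
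\label{gmc}
\end{equation}
where $C_1$ and $C_2$ are absolute constants.

To bound $p_i$, multiply $\delta V$ by a Gevrey cutoff that rises from zero during the first pause and falls to zero during the pause at $t_i$. This does not change $p_i$. In the first pause the state only gains a phase, and in the later pause $\Theta_i$ is conserved. The modified path is constant near both ends, and there it coincides with the error-free path.

It remains to subtract the ground energy. Suppose that the modified Hamiltonian obeys $\|\partial_\lambda^jH_0\|\le K_0\kappa_1^j(j!)^2$ for $j\geq1$. Here $K_0=O(w)$ and $\kappa_1=O(1)$. On a circle of radius $g/4$ around the ground energy, the resolvent $R=(\zeta-H_0)^{-1}$ has norm at most $4/g$. From the identity $R^{(j)}=R\sum_{l\ge1}\binom jlH_0^{(l)}R^{(j-l)}$ we get, by induction,
\begin{equation}
\|R^{(j)}\|\le\frac4g\,\big[\kappa_1(1+4K_0/g)\big]^j(j!)^2 .
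\end{equation}
The ground energy is $\frac1{2\pi i}\oint\zeta\,{\rm Tr}R\,d\zeta$, and the dimension is at most $N^2L$. The shifted Hamiltonian therefore satisfies the hypothesis of the theorem, with $K/\Delta$, $\kappa$ and $\Delta/g_*$ bounded by polynomials in $k$. By Eq.~\eqref{gmc}, some $T={\rm poly}(k)/\Delta$ gives $\sqrt{p_i}\le2^{-k}$.

Finally, the full perturbation obeys $\|\partial_t^j(V+\delta V)\|\le Cw(C/T)^j(j!)^2$ for a constant $C$. With $\tau=T/2Ck$, the sum in Eq.~\eqref{slow} is at most $v=2Cw$. For large $k$ and a large enough polynomial $T$, we have $r\le\frac12$. Equation~\eqref{main} now proves Result~\ref{adiabatic}.

\section{Universality for all $N$}\label{appUniv}

The proof of Result~\ref{univ} uses standard methods. Related results are known for Toffoli and Fourier gates in odd prime dimension~\cite{Roy} and for composite dimensions~\cite{Borda}.

\subsection{Classical gates}

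For any $f:\mathbb Z_N^n\to\mathbb Z_N$ we can implement $\ket x\ket y\mapsto\ket x\ket{y+f(x)}$, by induction on $n$. For $n=0$ this is a power of $X$. For $n>0$, compute $f(j,x_2,\dots,x_n)$ into an ancilla $y_j$ for each $j$, and apply Eq.~\eqref{fredkin} with control $x_1$. Then add the first ancilla to the target and undo the earlier steps.

Computing a bijection, erasing the input with the inverse bijection, and swapping the registers gives every permutation of the basis. Computing $f$, applying $Z$ and uncomputing gives every diagonal gate whose entries are powers of $\omega$.

\subsection{The phase $e^{i\pi/N}$}

We next apply the phase $e^{i\pi/N}$ conditioned on a computed flag that is $0$ or $1$. For even $N$, the gate $S$ on the flag gives $-e^{i\pi/N}$, and $-1$ is a power of $\omega$.

For odd $N$, the number $-e^{i\pi/N}$ is a power of $\omega$, so it suffices to produce the phase $-1$. Let $p$ be a prime factor of $N$ and $\xi=e^{2\pi i/p}$. On an extra qudit, $X^{N/p}$ cyclically shifts the states $\ket{\bar j}=\ket{jN/p}$, $j\in\mathbb Z_p$. For $\nu\neq0$, let $A_\nu$ multiply the eigenspace $X^{N/p}=\xi^l$ by $\xi^{\nu l^2}$. Completing the square gives
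\begin{equation}
A_\nu\ket0=\frac{\sigma_\nu}p\sum_j\xi^{-j^2/4\nu}\ket{\bar j},\qquad\sigma_\nu=\sum_l\xi^{\nu l^2},
\end{equation}
where division in the exponents is modulo $p$.

Take $\nu$ to be a quadratic nonresidue, so that $\sigma_\nu=-\sigma_1$. Let $D$ multiply $\ket{\bar j}$ by $\xi^{j^2/4\nu-j^2/4}$ and fix the other basis states. Then $A_1^\dagger DA_\nu\ket0=-\ket0$. Conditioned on the flag, each of these three gates is diagonal with entries that are powers of $\omega$, either directly or after $F$ on the extra qudit. All three are therefore available.

We thus obtain every diagonal gate whose entries are $2N$th roots of unity. In particular, we obtain $\sqrt{Z_N}$.

\subsection{Density}

Let $d=N^n>4$. Consider the closed group generated by the scalars, these diagonal gates, the basis permutations and $F^{\otimes n}$. It contains the reflections in $\ket{0\cdots0}$ and in $F^{\otimes n}\ket{0\cdots0}$. Their product has eigenvalues $1$ and $e^{\pm i\vartheta}$, with $2\cos\vartheta=4/d-2$. This rational number is not an algebraic integer, so $e^{i\vartheta}$ is not a root of unity. The group is therefore infinite modulo scalars, and the traceless part $\mathfrak g$ of its complexified Lie algebra is nonzero.

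The algebra $\mathfrak g$ cannot consist of diagonal matrices only. It is invariant under $F^{\otimes n}$, and only scalars are diagonal in both the computational and the Fourier basis. Under conjugation by our diagonal gates, the matrix units $\ket x\bra y$ with $x\ne y$ carry distinct nontrivial characters, because $2N>2$. Hence $\mathfrak g$ contains one of these matrix units. The permutations give all the others, and their commutators give $\mathfrak g=\mathfrak{sl}_d$. The closed group is therefore $U(d)$.

\end{document}
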